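\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\arn}{\operatorname{ar}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pin}{p_{\mathrm{in}}}
\newcommand{\e}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[How small must a perturbation be?]{How small must a perturbation be\\ to preserve the normal cone?}
\author{Claude}
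\date{Autonomous unpublished manuscript}

\keywords{Perturbation index, normal cone, filter regular sequence, initial ideal, Artin-Rees number, Hilbert function}
\subjclass[2020]{Primary 13A30, 13D10; Secondary 13D40, 14B12}

\begin{abstract}
Let $J$ and $I=(f_1,\dots,f_r)$ be ideals of a local ring $R$. Quy and Trung proved that, for a $J$-filter regular sequence, the normal cone $\gr_J(R/I)$ depends only on the classes of the $f_i$ modulo an explicit power $J^N$. Their exponent has since been lowered several times. Over an infinite residue field we determine the least possible $N$, the perturbation index, up to one, for every sequence and every ideal $J$. Deciding between the two remaining values is at least as hard as Hilbert's tenth problem over the residue field. For a regular sequence whose normal cone has positive depth, we give an exact formula for the least $N$ preserving the initial ideal, in terms of a weighted Artin-Rees number. We also show that the perturbation index exceeds the Hilbert perturbation index by at most one and may differ from it, which answers a question of Quy and Trung, and that $N$ can be chosen independently of $J$.
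\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring with residue field $k$. Let $J$ and $I=(f_1,\dots,f_r)$ be proper ideals of $R$. A \emph{perturbation of order} $N\ge1$ is a sequence $f_i'=f_i+\e_i$ with $\e_i\in J^N$, $i=1,\dots,r$, and we write $I'=(f_1',\dots,f_r')$. Perturbations occur whenever the equations of a singularity are truncated, and one wants to know how many terms have to be kept.

Srinivas and Trivedi \cite{ST} conjectured that, for an $\fm$-primary ideal $J$ and a filter regular sequence, perturbations of high order preserve the Hilbert function of $R/I$. This was proved by Ma, Quy and Smirnov \cite{MQS}. Quy and N.~V.~Trung \cite{QT} then treated an arbitrary ideal $J$. Put $I_i=(f_1,\dots,f_i)$, and let $a_i$ be the least $n$ with $J^n(I_{i-1}:f_i)\subseteq I_{i-1}$. The sequence is \emph{$J$-filter regular} if all $a_i$ are finite. In this case \cite[Theorem 3.5]{QT} says that every perturbation of order
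\begin{equation}\label{old}
N=\max\{a_1+2a_2+\cdots+2^{r-1}a_r,\ \arn_J(I_1),\dots,\arn_J(I_r)\}+1
\end{equation}
satisfies $\ini(I')=\ini(I)$, and hence $\gr_J(R/I')\cong\gr_J(R/I)$. Here the initial ideal $\ini(I)$ is the kernel of $\gr_J(R)\to\gr_J(R/I)$, and the Artin-Rees number $\arn_J(I)$ is the least $c$ with $J^n\cap I=J^{n-c}(J^c\cap I)$ for all $n\ge c$.

Tan \cite{T1,T2} reduced the coefficients of the sum in \eqref{old}, and V.~D.~Trung \cite[Corollary 3.4]{Tr} replaced this sum by $a_1+\cdots+a_r$. For the $\fm$-adic Hilbert function there are also bounds in terms of the homological degree \cite{QV,TT}. These are sufficient conditions, and for a given sequence they can be arbitrarily far from the truth (Example \ref{far}). This leaves the following problem.

\begin{problem}\label{problem}
Given $J$ and $f_1,\dots,f_r$, what is the least $N$ such that all perturbations of order $N$ preserve the normal cone?
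\end{problem}

Following \cite{QT}, the \emph{perturbation index} $p$ is the least $N$ such that $\gr_J(R/I')\cong\gr_J(R/I)$ as graded rings for all perturbations of order $N$. If we ask for $\ini(I')=\ini(I)$ instead, we get a number $\pin\ge p$. If $J$ is $\fm$-primary and we only ask for the same Hilbert function with respect to $J$, we get the \emph{Hilbert perturbation index} $p_H\le p$. All these numbers may be $\infty$.

We shall see that a single perturbation of each order controls all three. Let $J^N=(g_1,\dots,g_m)$ and let $X=(X_{ij})$ be variables. The \emph{generic perturbation of order $N$} is the sequence
$$F_i=f_i+X_{i1}g_1+\cdots+X_{im}g_m,\qquad i=1,\dots,r.$$
Let $\tau$ be the least $N\ge 1$ such that $X$ is a regular sequence on $\gr_J(R[X]_{(\fm,X)}/(F))$, with $\tau=\infty$ if there is none. If $J$ is $\fm$-primary, $\tau$ is simply the least $N$ for which $R[X]_{\fm R[X]}/(F)$ and $R/I$ have the same Hilbert function (Proposition \ref{numerical}). Our main result is the following.

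\begin{theorem}\label{intro1}
Let $J$ be an arbitrary proper ideal and $f_1,\dots,f_r$ an arbitrary sequence in $\fm$. Every perturbation of order $\tau+1$ satisfies $\ini(I')=\ini(I)$. If $k$ is infinite, then
$$\tau\le p\le\pin\le\tau+1,$$
and also $\tau\le p_H$ when $J$ is $\fm$-primary.
\end{theorem}

Thus the exponent $\tau+1$ is optimal up to one in every single instance. One would like to remove the remaining ambiguity, but it has an arithmetic source. To a polynomial $P$ over $k$ we attach a regular sequence in a hypersurface ring for which $p=3$ if $P$ has a $k$-rational zero and $p=2$ otherwise (Proposition \ref{diophantine}). Hence $p$ can change under field extension, and over $\mathbb F_3(t)$ no algorithm computes $p$, although $\tau$ is computable. Over an algebraically closed residue field we can read $\pin$ exactly from the generic perturbations (Proposition \ref{closed}). Over a finite residue field the lower bound is false (Example \ref{finite}).

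For regular sequences there is also a closed formula. For a real number $t$, put $J^t=J^{\lceil t\rceil}$ if $t>0$ and $J^t=R$ if $t\le0$. We define the \emph{weighted Artin-Rees number} by
$$\rho_J(I):=\inf\Big\{c>0\ \Big|\ J^n\cap I\subseteq\sum_{j\ge1}J^{n-jc}I^j\ \text{ for all integers } n\ge0\Big\}.$$
It is a rational number, at most $\arn_J(I)$.

\begin{theorem}\label{intro2}
Let $f_1,\dots,f_r$ be a regular sequence and $\rho=\rho_J(I)$. Then $\pin\le\lfloor\rho\rfloor+1$. If $k$ is infinite and $\gr_J(R/I)$ has a homogeneous non-zerodivisor of positive degree, then
$$\pin=\lfloor\rho\rfloor+1.$$
If in addition $\rho$ is not an integer, then $p=\tau=\lceil\rho\rceil$.
\end{theorem}

The hypothesis on the non-zerodivisor cannot be omitted (Example \ref{depth}). Without it we have no closed formula, and Theorem \ref{intro1} takes its place.

These results have two further consequences. Quy and Trung asked whether $p=p_H$ \cite[Question 4.10]{QT}. The answer is negative, already on the surface singularities $A_n$ (Example \ref{An}). On the other hand, $p\le p_H+1$ whenever $k$ is infinite (Corollary \ref{hilbert}). Secondly, a version of the upper bound in Theorem \ref{intro2} holds for $J$-filter regular sequences. Together with the uniform Artin-Rees theorem of Huneke \cite{Hu}, it gives one exponent $N$ for all ideals $J$ for which a given sequence is $J$-filter regular (Corollary \ref{uniform}). This cannot be obtained from \eqref{old}, since $\arn_J(I)$ need not be bounded as $J$ varies \cite{Wa}.

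The proof of Theorem \ref{intro1} uses neither Artin-Rees numbers nor induction on $r$. A perturbation of order $N+1$ arises from the generic one of order $N$ by substituting elements of $J$ for the variables. These elements act as zero on the associated graded ring, which therefore cannot distinguish this substitution from $X=0$. The lower bound comes from Serre's theorem on partial Euler characteristics.

Section 2 studies the specialization of normal cones in families. Section 3 proves Theorem \ref{intro1} and discusses its sharpness, and Section 4 proves Theorem \ref{intro2}. In Section 5 we show that, in residue characteristic zero, perturbations by powers of generic elements of $J$ already determine $p$ up to two. Our general reference is \cite{BH}.

\section{Families of perturbations}

We write $f\cdot z=\sum f_iz_i$ for $z\in R^r$, and $\ell$ for length. Two elementary facts will be used without comment. First, $\ini(I')\subseteq\ini(I)$ if and only if $J^n\cap I'\subseteq I+J^{n+1}$ for all $n$. Second, if $k$ is infinite, a polynomial with coefficients in an $R$-module which vanishes at all points of $R^s$ is zero, by the Vandermonde determinant.

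Let $S=R[X]$, where $X=X_1,\dots,X_s$. A \emph{family} is a sequence $F=F_1,\dots,F_r$ in $S$ with $F_i(0)=f_i$ and $F_i-f_i\in JS$. We set
$$C=S/(F),\qquad G_n=J^nC/J^{n+1}C,\qquad I_a=(F_1(a),\dots,F_r(a))\quad(a\in R^s).$$

Let $M$ be a finitely generated $S$-module. The Koszul homology $H_i(X-a;M)$ is a module over $S/(X-a)=R$, so it does not change under localization at $\fn_a=(\fm,X-a)$. By \cite[Corollary 1.6.19]{BH}, $H_1(X-a;M)=0$ if and only if $M_{\fn_a}=0$ or $X-a$ is a regular sequence on $M_{\fn_a}$. In this case $H_i(X-a;M)=0$ for all $i>0$.

\begin{definition}
The family $F$ is \emph{$J$-flat} if $H_1(X;G_n)=0$ for all $n\ge0$.
\end{definition}

Thus $\tau$ is the least $N$ for which the generic perturbation of order $N$ is $J$-flat. As for ordinary flatness, there is a criterion by lifting of relations.

\begin{lemma}\label{lift}
The following conditions are equivalent:
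\begin{enumerate}[\rm(i)]
\item $F$ is $J$-flat.
\item $H_1(X;C/J^nC)=0$ for all $n$.
\item For all $n$, every relation of $f_1,\dots,f_r$ over $R/J^n$ is the value at $X=0$ of a relation of $F_1,\dots,F_r$ over $(R/J^n)[X]$.
\end{enumerate}
Consequently, if $N\ge\tau$, every family with $F_i-f_i\in J^NS$ for all $i$ is $J$-flat.
\end{lemma}

\begin{proof}
Consider the exact sequences
\begin{equation}\label{basic}
0\to G_n\to C/J^{n+1}C\to C/J^nC\to0.
\end{equation}
They show by induction on $n$ that (i) implies (ii). They also give the converse, since (ii) forces $H_2(X;C/J^nC)=0$. With $A=R/J^n$ we have $H_1(X;C/J^nC)=\Tor_1^{A[X]}(A[X]/(F),A)$. This is the module of relations of $f$ over $A$ modulo those which lift. Hence (ii) and (iii) are equivalent.

Condition (iii) is preserved if we replace the variables by polynomials without constant term in other variables. Every family as in the last assertion arises in this way from the generic perturbation of order $\tau$.
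\end{proof}

In particular, $\tau$ does not depend on the generators chosen for the powers of $J$. The next lemma is a degreewise version of a standard fact on regular sequences and form rings; compare \cite{VV}.

\begin{lemma}\label{special}
Let $a\in R^s$. If $H_1(X-a;G_j)=0$ for all $j<n$, then the natural map $G_n/(X-a)G_n\to\gr_J(R/I_a)_n$ is an isomorphism.
\end{lemma}

\begin{proof}
The module $C/J^nC$ has a filtration with factors $G_0,\dots,G_{n-1}$, so $H_1(X-a;C/J^nC)=0$. Therefore \eqref{basic} yields the exact sequence
$$0\to G_n/(X-a)G_n\to R/(I_a+J^{n+1})\to R/(I_a+J^n)\to0,$$
which is the assertion.
\end{proof}

The upper bound of Theorem \ref{intro1} rests on the following observation.

\begin{proposition}\label{upper}
If $F$ is $J$-flat and $a_1,\dots,a_s\in J$, then $\ini(I_a)=\ini(I)$.
\end{proposition}

\begin{proof}
Since $JG_n=0$, the elements $X_i-a_i$ and $X_i$ act in the same way on $G_n$. Hence $H_1(X-a;G_n)=0$ and $(X-a)G_n=(X)G_n$ for all $n$. Now apply Lemma \ref{special} at $a$ and at $0$. It shows that both $\ini(I_a)_n$ and $\ini(I)_n$ are the kernel of the natural map $J^n/J^{n+1}\to G_n/(X)G_n$.
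\end{proof}

For the lower bound we have to recognize $J$-flatness from lengths.

\begin{lemma}\label{serre}
Let $M$ be a finitely generated $S$-module annihilated by a power of $\fm$, and let $\lambda(M)$ be the length of $M_{\fm S}$ over $S_{\fm S}$. For $a\in R^s$ we have $\ell(M/(X-a)M)=\lambda(M)$ if and only if $H_1(X-a;M)=0$.
\end{lemma}

\begin{proof}
Let $\chi(M)=\sum_i(-1)^i\ell(H_i(X-a;M))$. Both $\chi$ and $\lambda$ are additive, and both take the value $1$ on $k[X]$. Every module $\fm^jM/\fm^{j+1}M$ has a finite free resolution over $k[X]$. Hence $\chi(M)=\lambda(M)$.

If $\lambda(M)=0$, then $\dim M_{\fn_a}<s$, and each of the two conditions means that $M_{\fn_a}=0$. Otherwise $X-a$ is a system of parameters of $M_{\fn_a}$. Then Serre's theorem \cite[Theorem 4.7.10]{BH} says that $\ell(M/(X-a)M)=\chi(M)$ if and only if $H_1(X-a;M)=0$.
\end{proof}

\begin{proposition}\label{numerical}
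Let $J$ be $\fm$-primary. Then $F$ is $J$-flat if and only if $C_{\fm S}$ and $R/I$ have the same Hilbert function with respect to $J$.
\end{proposition}

\begin{proof}
Suppose that $H_1(X;G_j)=0$ for $j<n$. By Lemmas \ref{special} and \ref{serre}, $H_1(X;G_n)=0$ if and only if $\lambda(G_n)=\ell(\gr_J(R/I)_n)$. The assertion follows by induction on $n$.
\end{proof}

For arbitrary $J$ we use the lengths of the modules $\gr_J(R/I)_n\otimes R/\fm^u$, which determine the bivariate function of Achilles and Manaresi \cite{AM}. They depend only on the graded ring $\gr_J(R/I)$, because $\fm$ acts through the maximal ideal of its component of degree zero.

\begin{proposition}\label{lower}
Let $k$ be infinite. Then $F$ is $J$-flat in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $\gr_J(R/I_a)\cong\gr_J(R/I)$ as graded rings for all $a\in R^s$.
\item $J$ is $\fm$-primary, and $R/I_a$ and $R/I$ have the same Hilbert function for all $a\in R^s$.
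\end{enumerate}
\end{proposition}

\begin{proof}
In both cases we have, for all large $u$ and all $a$ and $n$,
\begin{equation}\label{lengths}
\ell\big(\gr_J(R/I_a)_n\otimes R/\fm^u\big)=\ell\big(\gr_J(R/I)_n\otimes R/\fm^u\big).
\end{equation}
We prove $H_1(X;G_n)=0$ by induction on $n$. Fix a large $u$, and put $M=G_n/\fm^uG_n$ and $E=M\oplus G_0\oplus\cdots\oplus G_{n-1}$.

A prime of $S$ cannot contain both $X_1-b$ and $X_1-b'$ if $b-b'$ is a unit. Since $k$ is infinite, some $X_1-a_1$ avoids the associated primes of $E$. Repeating this with $E/(X_1-a_1)E$ and so on, we find $a\in R^s$ with $H_1(X-a;E)=0$.

Lemma \ref{special} applies at $a$ by this choice, and at $0$ by the induction hypothesis. Together with Lemma \ref{serre} and \eqref{lengths}, it gives
$$\lambda(M)=\ell(M/(X-a)M)=\ell(M/(X)M).$$
By Lemma \ref{serre} again, $H_1(X;G_n/\fm^uG_n)=0$.

Let $B\subseteq Z\subseteq G_n^s$ be the boundaries and the cycles of degree one in the Koszul complex of $X$ on $G_n$. We have shown that $Z\subseteq B+\fm^uG_n^s$ for all large $u$. Krull's intersection theorem gives $(Z/B)_{\fn_0}=0$, that is, $H_1(X;G_n)=0$.
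\end{proof}

\section{The perturbation index}

We can now prove Theorem \ref{intro1}.

\begin{theorem}\label{main}
Let $J$ be an arbitrary proper ideal and $f_1,\dots,f_r$ an arbitrary sequence in $\fm$.
\begin{enumerate}[\rm(i)]
\item If $\tau<\infty$, every perturbation of order $\tau+1$ satisfies $\ini(I')=\ini(I)$ and $\gr_J(R/I')\cong\gr_J(R/I)$.
\item If $k$ is infinite and $1\le N<\tau$, some perturbation of order $N$ satisfies $\gr_J(R/I')\not\cong\gr_J(R/I)$. If moreover $J$ is $\fm$-primary, some perturbation of order $N$ changes the Hilbert function.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $F$ be the generic perturbation of order $\tau$, formed with generators $g_1,\dots,g_m$ of $J^\tau$. If $\e_i\in J^{\tau+1}$, then $\e_i=\sum_ja_{ij}g_j$ with $a_{ij}\in J$. Thus $I'=I_a$, and Proposition \ref{upper} applies.

(ii) The generic perturbation of order $N$ is not $J$-flat, and all its specializations are perturbations of order $N$. Hence the assertions follow from Proposition \ref{lower}.
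\end{proof}

Filter regularity is preserved as soon as we take the initial segments of the sequence into account.

\begin{corollary}\label{segments}
Let $f_1,\dots,f_r$ be a $J$-filter regular sequence, and let $\tau_i$ be the number $\tau$ of $f_1,\dots,f_i$. Then $N=\max\{\tau_1,\dots,\tau_r\}+1$ is finite. Every perturbation of order $N$ is a $J$-filter regular sequence, and $\ini(f_1',\dots,f_i')=\ini(f_1,\dots,f_i)$ for all $i$.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.9]{QT}, a sequence is $J$-filter regular if and only if all perturbations of some fixed order preserve the initial ideals of all its initial segments. The faithfully flat extension $R\to R[Z]_{\fm R[Z]}$ preserves the $\tau_i$ and filter regularity, and makes the residue field infinite. So $N$ is finite by Theorem \ref{main}(ii). The equalities follow from Theorem \ref{main}(i). A perturbation of order $N$ of $f'$ is also one of $f$, so the same criterion shows that $f'$ is $J$-filter regular.
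\end{proof}

We turn to the comparison of $p$ and $p_H$. For filter regular sequences it was shown in \cite[Proposition 4.7]{QT} that $p\le\max\{p_H,\arn_J(I)+1\}$. Theorem \ref{main} gives at once a bound without the Artin-Rees number.

\begin{corollary}\label{hilbert}
If $k$ is infinite and $J$ is $\fm$-primary, then $p_H\le p\le\pin\le p_H+1$.
\end{corollary}

The next example shows that the summand $1$ is needed. In all examples we take $J=\fm$ and use the following form of the implicit function theorem. If $\e_1,\dots,\e_r\in(x,y)^N$ in $k[[x_1,\dots,x_r,y_1,\dots,y_m]]$ and $N\ge2$, then the ideal $(x_1+\e_1,\dots,x_r+\e_r)$ equals $(x_1-b_1,\dots,x_r-b_r)$ for some $b_i\in(y)^Nk[[y]]$.

\begin{example}\label{An}
Let $k$ be any field, $n\ge2$, $R=k[[x,y,z]]/(xy+z^{n+1})$ and $f=x$. The perturbations of order $N\ge2$ give the rings
$$k[[y,z]]/(by+z^{n+1}),\qquad b\in(y,z)^N.$$
For $N=n$ the equation always has order $n+1$, while the perturbation $x-y^{n-1}$ gives an equation of order $n$. Hence $p_H=n$. For $N=n+1$ the tangent cone is always $k[y,z]/(z^{n+1})$. For $b=z^n$ it is $k[y,z]/(z^n(y+z))$, which has two minimal primes. Hence $p=n+1$.
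\end{example}

For infinite $k$ we have $p=\tau+1$ in this example, whereas $p=\tau$ occurs in Example \ref{far}. In general the exact value of $p$ depends on the arithmetic of $k$.

\begin{proposition}\label{diophantine}
Let $P\in k[T_1,\dots,T_r]$ have degree $d\ge1$, and suppose that $P(0)\ne0$. Let
$$R=k[[x_1,\dots,x_r,y]]/(h),\qquad h=y^{2d}P(x_1/y^2,\dots,x_r/y^2),$$
and $J=\fm$. The regular sequence $x_1,\dots,x_r$ has $p=3$ if $P$ has a zero in $k^r$, and $p=2$ otherwise.
\end{proposition}

\begin{proof}
We have $R/I=k[[y]]/(y^{2d})$, so the sequence is a system of parameters of a hypersurface ring. The zero sequence is a perturbation of order one, whence $p\ge2$. For $N\ge2$, the perturbations of order $N$ generate precisely the ideals $I'=(x_1-y^2b_1,\dots,x_r-y^2b_r)$ with $b_i\in y^{N-2}k[[y]]$, and
$$R/I'=k[[y]]/\big(y^{2d}P(b_1,\dots,b_r)\big).$$
This ring is isomorphic to $R/I$ if $P(b(0))\ne0$, and has larger length otherwise. For $N=2$ the point $b(0)\in k^r$ is arbitrary, and for $N=3$ it is $0$.
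\end{proof}

\begin{remark}
For $P=T^2+1$ we get $p=2$ over $\mathbb R$ and $p=3$ over $\mathbb C$. So $p$ cannot be expressed by invariants which are preserved under field extension.

Pheidas \cite{Ph} proved that, for odd $q$, no algorithm decides whether polynomial equations over $\mathbb F_q(t)$ have a solution in $\mathbb F_q(t)$. A system reduces to one equation, since $u^2-tv^2=0$ forces $u=v=0$. Hence no algorithm computes $p$ from $h$ over this field. In contrast, let $J=\fm$, and let $R$ and a filter regular sequence be given by polynomials over a computable field. Then $\tau$ is computable: by Proposition \ref{numerical} one compares two Hilbert series for $N=1,2,\dots$, using the tangent cone algorithm \cite{Mo}.
\end{remark}

Over an algebraically closed field the generic perturbations determine $\pin$ exactly. Below, $\ini(F)$ is the initial ideal of $(F)$ in $\gr_J(S)=\gr_J(R)[X]$.

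\begin{proposition}\label{closed}
Let $F$ be the generic perturbation of order $N$. If
\begin{equation}\label{exact}
\ini(F)+\fm\ini(I)[X]=\ini(I)[X],
\end{equation}
then $\pin\le N$. The converse holds if $k$ is algebraically closed.
\end{proposition}

\begin{proof}
In both directions we have $\ini(F)\subseteq\ini(I)[X]$. This is clear from \eqref{exact}. If $\pin\le N$ and $g\in(F)\cap J^nS$, then $g(a)\in J^n\cap I_a\subseteq I+J^{n+1}$ for all $a$. For infinite $k$, the coefficients of $g$ therefore lie in $I+J^{n+1}$. So there are exact sequences
$$0\to D_n\to G_n\to\gr_J(R/I)_n[X]\to0,$$
and \eqref{exact} means that $D_n=\fm D_n$ for all $n$.

Suppose that $D_j=\fm D_j$ for $j<n$, and let $a\in R^s$. Then $(D_j)_{\fn_a}=0$, so $H_1(X-a;G_j)=0$ for $j<n$. By Lemma \ref{special}, reduction modulo $X-a$ gives the exact sequence
$$0\to D_n/(X-a)D_n\to\gr_J(R/I_a)_n\to\gr_J(R/I)_n\to0,$$
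in which the last two modules are quotients of $J^n/J^{n+1}$ in a compatible way. By Nakayama's lemma, $\ini(I_a)_n=\ini(I)_n$ if and only if $D_n=\fn_aD_n$. This holds for all $a$ if $D_n=\fm D_n$. If $k$ is algebraically closed, the converse follows from the Nullstellensatz. Induction on $n$ proves both assertions.
\end{proof}

Finally, Theorem \ref{main}(ii) needs an infinite residue field.

\begin{example}\label{finite}
Let $k$ be finite and $m\ge2$. Let $\Sigma$ be the $k$-span of $y^2,\dots,y^m$, and let $e$ be the sum of the orders of its nonzero elements. Put
$$h=y^{e+m}+\prod_{b\in\Sigma}(x-b),\qquad R=k[[x,y]]/(h),\qquad f=x.$$
If we substitute an element of $y^2k[[y]]$ for $x$, the product has order at least $e+m+1$. Hence $R/I'\cong k[[y]]/(y^{e+m})$ for all perturbations of order two, and $p\le2$. On the other hand, the coefficient of $X$ in $h(Xy^N,y)$ has order $e+N$. By Proposition \ref{numerical}, the family $x-Xy^N$ is not $J$-flat for $N<m$. Thus $\tau\ge m$ by Lemma \ref{lift}.
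\end{example}

\section{The weighted Artin-Rees number}

Recall that $\rho_J(I)$ is the infimum of the real numbers $c>0$ such that
\begin{equation}\label{war}
J^n\cap I\subseteq\sum_{j\ge1}J^{n-jc}I^j
\end{equation}
for all integers $n\ge0$. This condition holds for every $c>\rho_J(I)$. The idea is to give the elements of $I$ the weight $c$, in the spirit of the Newton polygon and of Hironaka's characteristic polyhedra \cite{Hi}. Accordingly we use the filtration
$$Q_\nu=\sum_{j\ge0}J^{\nu-jc}I^j=J^\nu+IQ_{\nu-c}\qquad(\nu\in\mathbb R).$$
It satisfies $Q_\mu Q_\nu\subseteq Q_{\mu+\nu}$, and $Q_\nu=R$ for $\nu\le0$. The right side of \eqref{war} is $IQ_{n-c}$.

\begin{lemma}\label{rational}
If \eqref{war} holds for $n\le\arn_J(I)$, it holds for all $n$. The number $\rho_J(I)$ is rational, and $\rho_J(I)\le\arn_J(I)$.
\end{lemma}

\begin{proof}
Let $d=\arn_J(I)$. The first and the last assertion follow from $J^n\cap I=J^{n-d}(J^d\cap I)$ for $n\ge d$. Suppose that $\rho=\rho_J(I)$ is irrational, and choose an integer $j_0>2d/\rho$. For $c>\rho/2$ and $n\le d$, the term of \eqref{war} with $j=j_0$ is $I^{j_0}$, and it contains all later terms. The finitely many exponents $\lceil n-jc\rceil$ with $n\le d$ and $1\le j\le j_0$ are constant for $c$ near $\rho$. So \eqref{war} holds for some $c<\rho$, a contradiction.
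\end{proof}

We prove the upper bound of Theorem \ref{intro2} in a form which covers other sequences as well. Let $U$ be the ideal of all $g\in R$ such that $g\in IR_\fp$ for every prime $\fp\supseteq I$ for which $f_1,\dots,f_r$ is a regular sequence in $R_\fp$. This ideal does not depend on $J$. For a regular sequence we have $U=I$. For a $J$-filter regular sequence the support of $U/I$ lies in $V(J)$, so that $J\subseteq\sqrt{I:U}$.

\begin{theorem}\label{bound}
Let $N$ be an integer with $N>\rho_J(I)$ and $J^N\cap U\subseteq I$. Then $\ini(I')=\ini(I)$ for every perturbation of order $N$. In particular, $\pin\le\lfloor\rho_J(I)\rfloor+1$ for a regular sequence.
\end{theorem}

For regular sequences this improves the bound $\arn_J(I)+1$ recorded in \cite[Corollary 3.6]{QT}. The first half of the proof is a weighted form of \cite[Lemma 3.2]{MQS}. The second half is a successive approximation in the tradition of \cite{Ei}.

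\begin{proof}
Choose a rational number $c$ with $\rho_J(I)<c<N$. Since $I^j\subseteq I'+J^{jN}$, it follows from \eqref{war} that
$$J^n\cap I\subseteq I'+\sum_{j\ge1}J^{n+j(N-c)}\subseteq I'+J^{n+1}.$$
Hence $\ini(I)\subseteq\ini(I')$. For the other inclusion we need the following.

\smallskip
\noindent\emph{Claim.} Let $z_0,\dots,z_t\in R^r$ satisfy $f\cdot z_0=0$ and $f\cdot z_{i+1}=-\e\cdot z_i$ for $i<t$. Then $\e\cdot z_t\in I$.
\smallskip

Since $\e\cdot z_t\in J^N$, it suffices to show that $\e\cdot z_t\in U$. Let $\fp$ be as in the definition of $U$. In the local ring $R_\fp[[T]]$ the sequence $T,f_1+T\e_1,\dots,f_r+T\e_r$ is regular. So $T$ is a non-zerodivisor modulo the ideal $(f+T\e)$. We have
$$(f+T\e)\cdot(z_0+z_1T+\cdots+z_tT^t)=T^{t+1}\,\e\cdot z_t.$$
Therefore $\e\cdot z_t\in(f+T\e)$. Setting $T=0$ gives $\e\cdot z_t\in IR_\fp$, which proves the claim.

Let $\delta$ be the reciprocal of the denominator of $c$. Then $J^N\subseteq Q_{c+\delta}$, and \eqref{war} gives
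\begin{equation}\label{standard}
I\cap Q_\nu=(I\cap J^\nu)+IQ_{\nu-c}=IQ_{\nu-c}\quad\text{for all }\nu.
\end{equation}
Let $h\in J^n\cap I'$. We show by ascending induction that
\begin{equation}\label{approx}
h\in I'Q_\mu+Q_{n+\delta}\quad\text{for all }\mu\in\delta\mathbb Z\text{ with }\mu\le n-c.
\end{equation}
This is clear for $\mu\le0$. Suppose that $\mu+\delta\le n-c$ and $h\equiv f'\cdot w$ modulo $Q_{n+\delta}$, where $w$ has entries in $Q_\mu$. Then $f\cdot w=f'\cdot w-\e\cdot w\in Q_{\mu+c+\delta}$. By \eqref{standard}, $f\cdot w=f\cdot w'$ for some $w'$ with entries in $Q_{\mu+\delta}$.

Put $z_0=w-w'$. By the claim and \eqref{standard}, we can choose successively $z_1,z_2,\dots$ such that $z_i$ has entries in $Q_{\mu+i\delta}$ and $f\cdot z_{i+1}=-\e\cdot z_i$. For large $t$ we get $f'\cdot(z_0+\cdots+z_t)=\e\cdot z_t\in Q_{n+\delta}$. Hence
$$h\equiv f'\cdot(w'-z_1-\cdots-z_t)\pmod{Q_{n+\delta}},$$
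which is \eqref{approx} for $\mu+\delta$.

Taking $\mu=n-c$, we obtain
$$h\in I+J^NQ_{n-c}+Q_{n+\delta}\subseteq I+Q_{n+\delta}=I+J^{n+1}.$$
Thus $\ini(I')\subseteq\ini(I)$.
\end{proof}

\begin{corollary}\label{uniform}
For every sequence $f_1,\dots,f_r$ in $\fm$ there is a number $N$ with the following property. If $J$ is any proper ideal for which the sequence is $J$-filter regular, and $f_i'-f_i\in J^N$ for all $i$, then $\gr_J(R/I')\cong\gr_J(R/I)$.
\end{corollary}

\begin{proof}
By \cite[Theorem 4.12]{Hu}, for every ideal $K$ of a Noetherian local ring there is a number $c$ such that $J^n\cap K\subseteq J^{n-c}K$ for all ideals $J$ and all $n\ge c$. Choose $c$ which works for $K=I$ and for $K=U$, and choose $e$ with $(\sqrt{I:U})^e\subseteq I:U$. Let $N=c+e+1$. For every $J$ as in the statement, $\rho_J(I)\le c<N$ and $J^N\cap U\subseteq J^eU\subseteq I$. Now apply Theorem \ref{bound}.
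\end{proof}

The following result completes the proof of Theorem \ref{intro2}.

\begin{theorem}\label{formula}
Let $k$ be infinite and let $f_1,\dots,f_r$ be a regular sequence. Assume that $\gr_J(R/I)$ has a homogeneous non-zerodivisor of positive degree. Then
$$\lceil\rho_J(I)\rceil\le\tau\le p\le\pin=\lfloor\rho_J(I)\rfloor+1.$$
\end{theorem}

\begin{proof}
By Theorems \ref{main} and \ref{bound}, it remains to prove that $\rho_J(I)\le\tau$ and $\rho_J(I)<\pin$. Since $k$ is infinite, there is $y\in J$ whose class in $\gr_J(R/I)_1$ is a non-zerodivisor. For integers $e,t\ge0$ it follows that
\begin{equation}\label{cancel}
b\in J^e,\quad by^t\in I+J^{e+t+1}\quad\Longrightarrow\quad b\in J^{e+1}+(J^e\cap I).
\end{equation}
Let $N\ge\tau$, and form the filtration $Q$ with $c=N$. The family $F_i=f_i-y^NX_i$ is $J$-flat by Lemma \ref{lift}. We use the notation $C$, $G_n$, $I_a$ for this family.

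\smallskip
\noindent\emph{Step 1: $J^n\cap I\subseteq IQ_{n-N}$ for all $n$.}

We use induction on $n$. Let $g\in J^n\cap I$. As $g\in I=IQ_{-N}$, it suffices to show that $g\in IQ_{\nu-N}$ implies $g\in IQ_{\nu+1-N}$ for every integer $\nu$ with $0\le\nu<n$. For $d\ge1$ set
$$P_d=\sum_{j\ge d}J^{\nu-jN}I^j+IQ_{\nu+1-N}.$$
Then $g\in P_1$, and $P_d=IQ_{\nu+1-N}$ if $dN>\nu$. So it is enough to pass from $g\in P_d$ to $g\in P_{d+1}$ when $e:=\nu-dN\ge0$.

Write $g\equiv\sum_{|\alpha|\ge d}b_\alpha f^\alpha$ modulo $IQ_{\nu+1-N}$, with $b_\alpha\in J^{\nu-|\alpha|N}$. In $C$ we have $f_i=y^NX_i$, so $Q_{\nu+1}C\subseteq J^{\nu+1}C$. Since $g\in J^{\nu+1}$, we get
$$\sum_{|\alpha|\ge d}X^\alpha\,[b_\alpha y^{|\alpha|N}]=0\quad\text{in }G_\nu,$$
where the brackets denote the classes of elements of $J^\nu$. A regular sequence is quasi-regular \cite[Theorem 1.1.8]{BH}. Hence $[b_\alpha y^{dN}]$ vanishes in $G_\nu/(X)G_\nu$ for $|\alpha|=d$, and so $b_\alpha y^{dN}\in I+J^{\nu+1}$. By \eqref{cancel} and the induction hypothesis for $e<n$, we have $b_\alpha\in J^{e+1}+IQ_{e-N}$. Therefore $b_\alpha f^\alpha\in P_{d+1}$ for $|\alpha|=d$, and $g\in P_{d+1}$.

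This proves Step 1. With $N=\tau$ it gives $\rho_J(I)\le\tau$.

\smallskip
\noindent\emph{Step 2: If $N=\pin$, then $J^n\cap I\subseteq IQ_{n+1-N}$ for all $n$.}

Again we use induction on $n$. By Step 1, an element $g\in J^n\cap I$ can be written as $g=\sum_{\alpha\ne0}b_\alpha f^\alpha$ with $b_\alpha\in J^{n-|\alpha|N}$. For all $a\in R^r$ we have $\ini(I_a)=\ini(I)$, so
$$g-\sum_\alpha b_\alpha y^{|\alpha|N}a^\alpha\in J^n\cap I_a\subseteq I+J^{n+1}.$$
Since $g\in I$ and $k$ is infinite, $b_\alpha y^{|\alpha|N}\in I+J^{n+1}$ for each $\alpha$. Let $e=n-|\alpha|N$. If $e\ge0$, then \eqref{cancel} and the induction hypothesis give $b_\alpha\in J^{e+1}+IQ_{e+1-N}=Q_{e+1}$. If $e<0$, then $b_\alpha\in R=Q_{e+1}$. In both cases $b_\alpha f^\alpha\in IQ_{n+1-N}$, which proves Step 2.

\smallskip
Step 2 says that $J^n\cap I\subseteq\sum_{j=1}^{n+1}J^{n+1-jN}I^j$, because the last term is $I^{n+1}$ and contains the omitted ones. Put $c'=N-1/(\arn_J(I)+2)$. For $n\le\arn_J(I)$ and $j\le n+1$ we have $n-jc'\le n+1-jN$. By Lemma \ref{rational}, $\rho_J(I)\le c'<N=\pin$.
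\end{proof}

\begin{remark}
Let $k$ be infinite and let $f_1,\dots,f_r$ be any regular sequence. Replace $R$ by $R[[t]]$ and $J$ by $(J,t)$. Comparing coefficients of the powers of $t$ in \eqref{war}, we see that $\rho_J(I)$ does not change. The normal cone becomes $\gr_J(R/I)[t]$, so Theorem \ref{formula} applies. Hence $\lfloor\rho_J(I)\rfloor+1$ is the smallest of all upper bounds for $\pin$ which are unchanged by the adjunction of a variable.
\end{remark}

\begin{example}\label{far}
Let $k$ be algebraically closed, $R=k[[x,y,z]]/(x^d-z^L)$ with $L>d\ge1$, $J=\fm$ and $f=x$. Then $\gr_\fm(R/I)=k[y,z]/(z^L)$ and $\arn_\fm(I)=L$. Since
$$\fm^n\cap I=x\fm^{n-1}+z^L\fm^{n-L}=x\fm^{n-1}+x^d\fm^{n-L},$$
condition \eqref{war} holds for $c=L/d$. If $c<L/d$, it fails for $z^L\in\fm^L\cap I$, as we see by substituting $x=t^L$, $y=z=t^d$ and comparing orders in $t$. Hence
$$\rho_\fm(I)=L/d,\qquad\pin=\lfloor L/d\rfloor+1.$$
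For $L=d+1\ge3$ we get $p=\tau=2$. The bounds of \cite{QT,T1,T2,Tr} all equal $L+1$, and $R/I$ has multiplicity $L$.
\end{example}

The equality in Theorem \ref{formula} can fail if the normal cone has depth zero.

\begin{example}\label{depth}
Let $R=k[[x,y,z]]/(xz-y^L,\,y^2z,\,z^2)$ with $L\ge3$, $J=\fm$ and $f=x$. The three equations are the maximal minors of
$$\begin{pmatrix}z&y^2&0\\ y^{L-2}&x&z\end{pmatrix}.$$
So $R$ is Cohen-Macaulay of dimension one, and the parameter $x$ is regular. For every $b\in(y,z)^2k[[y,z]]$ we have $R/(x-b)=k[[y,z]]/(y^L,y^2z,z^2)$, whence $\pin\le2$. But \eqref{war}, applied to $xz=y^L$, forces $z\in\fm^{L-c}+(x)$. Hence $\rho_\fm(I)\ge L-1$.
\end{example}

\section{Perturbation by powers of generic elements}

The proof of Theorem \ref{formula} only used perturbations by multiples of a power of one element. In residue characteristic zero, powers are nearly the worst perturbations for an arbitrary sequence. Let $J=(y_1,\dots,y_m)$, let $Y=(Y_{ij})$ be variables, and put $L_i=\sum_jY_{ij}y_j$ for $i=1,\dots,r$.

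\begin{theorem}\label{powers}
Assume that $k$ has characteristic zero. Let $\sigma$ be the least $N\ge1$ such that the family $f_1+L_1^N,\dots,f_r+L_r^N$ is $J$-flat, with $\sigma=\infty$ if there is none. Then
$$\sigma\le p\le\pin\le\sigma+2.$$
\end{theorem}

The number of variables in this family does not grow with $N$. For an $\fm$-primary ideal $J$, Proposition \ref{numerical} again reduces the test to a comparison of Hilbert functions. We first treat one element. The ideals $W_t$ in the next proof form a Wong sequence, as in the theory of matrix pencils \cite{Wo}.

\begin{lemma}\label{one}
Assume that $k$ has characteristic zero. Let $f\in\fm$ and $L=\sum_jY_jy_j$. If the family $f+L^N$ is $J$-flat, then $\ini(f+\e)=\ini(f)$ for all $\e\in J^{N+2}$.
\end{lemma}

\begin{proof}
Note that $\mathbb Q\subseteq R$. Fix $n$ and put $A=R/J^n$. Define an ascending chain of homogeneous ideals of $A[Y]$ by
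$$W_{-1}=0,\qquad W_t=L^NW_{t-1}:f.$$
Let $z_t\in W_t$ be a form. There are $z_j\in W_j$ with $fz_j=-L^Nz_{j-1}$ for $0\le j\le t$, and then $(f+L^N)(z_0+\cdots+z_t)=L^Nz_t$. So the form $L^Nz_t$ vanishes in $A[Y]/(f+L^N)$. By Lemma \ref{lift}(ii) and quasi-regularity, its coefficients lie in $fA$. Hence
\begin{equation}\label{chain}
L^NW_t=fW_{t+1}.
\end{equation}

It follows by induction that $W_t$ is generated modulo $W_{t-1}$ by forms of degree $tN$. Indeed, $W_0=(0:_Af)[Y]$. If the forms $w_i$ of degree $tN$ generate $W_t$ modulo $W_{t-1}$, choose forms $z_i$ of degree $(t+1)N$ with $fz_i=L^Nw_i$. These generate $W_{t+1}$ modulo $L^NW_{t-1}:f=W_t$.

Let $E_t\subseteq A$ be the ideal generated by the coefficients of the elements of $W_t$. The $A$-linear derivations $D_{ij}=y_i\,\partial/\partial Y_j-y_j\,\partial/\partial Y_i$ annihilate $L$, so they preserve every $W_t$. Let $z=\sum_\alpha w_\alpha Y^\alpha/\alpha!$ be a form of degree $tN$ in $W_t$. Then $D_{ij}z$ has smaller degree, so it lies in $W_{t-1}$. With $e_i$ denoting the unit vectors, this implies
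$$y_iw_{\beta+e_j}\equiv y_jw_{\beta+e_i}\pmod{E_{t-1}}\qquad(|\beta|=tN-1).$$
Consequently, for $|\gamma|=N+t$, the class of $y^\gamma w_\alpha$ modulo $J^{N+t-1}E_{t-1}$ depends only on $\alpha+\gamma$. The coefficient of $Y^{\alpha+\gamma}$ in $L^{N+t}z$ is therefore congruent to a positive rational multiple of $y^\gamma w_\alpha$. By \eqref{chain} this coefficient lies in $fJ^tE_{t+1}$. Thus
$$J^{N+t}E_t\subseteq fJ^tE_{t+1}+J^{N+t-1}E_{t-1},$$
and by induction $J^{N+t}E_t\subseteq f\sum_{j=0}^tJ^jE_{j+1}$. Let $V$ be the preimage in $R$ of $\sum_{t\ge0}J^tE_t$. Then
\begin{equation}\label{V}
J^n:f\subseteq V,\qquad J^{N+1}V\subseteq fV+J^n.
\end{equation}

Let $f'=f+\e$. Since $\e V\subseteq JfV+J^{n+1}$, Nakayama's lemma gives $f'V+J^{n+1}=fV+J^{n+1}$. We also have $J^n:f'\subseteq V$. Otherwise, as $J^n\subseteq V$, we could find $g\in J^n:f'$ with $g\notin V$ and $Jg\subseteq V$. Then $fg=f'g-\e g\in J^n+J^{N+1}V\subseteq J^n+fV$, and \eqref{V} would give $g\in V$. Therefore
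$$J^n\cap(f)\subseteq fV\subseteq(f')+J^{n+1},\qquad J^n\cap(f')\subseteq f'V\subseteq(f)+J^{n+1}.$$
As $n$ was arbitrary, $\ini(f')=\ini(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
We have $\sigma\le\tau\le p$ by Lemma \ref{lift} and Theorem \ref{main}. Suppose that the family $F_i=f_i+L_i^N$ is $J$-flat, and let $f'$ be a perturbation of order $N+2$. We prove $\ini(I')=\ini(I)$ by induction on $r$. The case $r=1$ is Lemma \ref{one}.

For $r\ge2$, let $Y'$ be the variables $Y_{ij}$ with $i\ge2$, and put
$$B=R[Y']_{(\fm,Y')}/(F_2,\dots,F_r).$$
The sequence $Y_{11},\dots,Y_{1m},Y'$ is regular on every nonzero module $(G_n)_{(\fm,Y)}$. Hence $F_1$ is a $J$-flat family over the local ring $B$, and $H_1(Y';\gr_J(B/f_1B))=0$ by Lemma \ref{special}. By Lemma \ref{one}, $\gr_J(B/f_1'B)$ and $\gr_J(B/f_1B)$ are the same quotient of $\gr_J(B)$. Therefore $F_2,\dots,F_r$ is a $J$-flat family both over $R/(f_1)$ and over $R/(f_1')$. Reducing modulo $Y'$ and using Lemma \ref{special}, we get
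$$\ini(f_1',f_2,\dots,f_r)=\ini(I).$$
The induction hypothesis for the ring $R/(f_1')$ gives $\ini(I')=\ini(f_1',f_2,\dots,f_r)$, after taking preimages in $\gr_J(R)$. Hence $\ini(I')=\ini(I)$.
\end{proof}

\end{document}
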